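\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\SC}{\textsc{Surjective $H$-Colouring}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ess}{\mathrm{Ess}}

\title{Surjective $H$-Colouring over Cycles and over\\ Graphs that are not Loop-Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \SC\ one must decide whether an input graph has a homomorphism to a fixed graph $H$ that uses every vertex of $H$. The graph $H$ may have loops, and it is \emph{loop-connected} if any two looped vertices in the same component are joined by a path of looped vertices. We prove that \SC\ is \NP-complete for every graph $H$ that is not loop-connected. This was known for forests [Golovach, Paulusma and Song, 2012] and for connected graphs with exactly two loops [Golovach et al., 2019]. We then complete the classification for reflexive cycles and for irreflexive cycles, which was asked for by Bodirsky, K\'ara and Martin [2012]: the problem is in \Ptime\ for the reflexive $3$-cycle and the irreflexive $4$-cycle, and is \NP-complete for all the others. On cycles of length at least $10$, hardness holds for every placement of loops.

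Both proofs adapt the method that Larose, Martin and Paulusma developed for endo-trivial reflexive digraphs. A homomorphism either encodes a solution or collapses our gadgets, and collapsed gadgets cannot cover $H$.
\end{abstract}

\section{Introduction}

For a fixed graph $H$, the \textsc{$H$-Colouring} problem asks whether an input graph has a homomorphism to $H$. Hell and Ne\v{s}et\v{r}il~\cite{HN} proved that it is in \Ptime\ if $H$ is bipartite or has a loop, and that it is \NP-complete otherwise. Its extension to arbitrary finite structures is the constraint satisfaction problem (CSP), which was classified by Bulatov~\cite{Bulatov} and Zhuk~\cite{ZhukCSP}.

Our subject is \SC, where the homomorphism has to use every vertex of $H$. It has two close relatives. In \textsc{$H$-Compaction} every non-loop edge must be used as well. In \textsc{$H$-Retraction} the input contains a copy of $H$, which must be mapped identically. Each of these three problems Turing reduces to the next~\cite{BKM}, and the last one is a CSP. Hardness does not pass in the opposite direction for free: Zhuk~\cite{ZhukNR} found a structure whose retraction problem is \NP-complete and whose surjective problem is in \Ptime. The difficulty is that a homomorphism may fold up the copy of $H$ and then cover $H$ with the gadgets of the reduction.

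Feder, Hell, Jonsson, Krokhin and Nordh~\cite{FHJKN} showed that \textsc{$H$-Retraction} is \NP-complete if $H$ is not loop-connected, and also if $H$ is a cycle of length at least $5$. For \SC\ both statements have been obtained only in special cases.

For the first statement, Golovach, Paulusma and Song~\cite{GPS} dealt with trees and forests. Golovach, Johnson, Martin, Paulusma and Stewart~\cite{GJMPS} dealt with connected graphs that have exactly two looped vertices, these being non-adjacent, and deduced a classification for graphs on at most four vertices. To our knowledge the general case has remained open.

For the second statement, Bodirsky, K\'ara and Martin~\cite{BKM} singled out the reflexive cycles and the irreflexive even cycles as the cases that need to be settled, and Zhuk~\cite{ZhukNR} drew attention to cycles again. Hardness was proved for the reflexive $4$-cycle by Martin and Paulusma~\cite{MP}, for the irreflexive $6$-cycle by Vikas~\cite{Vikas}, and for reflexive cycles of length at least $7$ by Korchagin~\cite{Korchagin}. The reflexive cycles of lengths $5$ and $6$ are recorded as open in~\cite{EMPS}, and we know of no earlier result for irreflexive even cycles of length at least $8$.

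Our starting point is the work of Larose, Martin and Paulusma~\cite{LMP} on reflexive digraphs. They call a digraph \emph{endo-trivial} if its only endomorphisms are automorphisms and constant maps. They tie every vertex of an instance, by a gadget, to a small endo-trivial subgraph. If a homomorphism preserves that subgraph, it yields a solution. If it collapses that subgraph, the gadgets collapse too and surjectivity fails. They call the set of vertices that a gadget can reach its \emph{spill}. This does not apply directly to our graphs, which can be folded onto a single edge.

\medskip\noindent
{\bf Our Results.}
We keep the alternative between a solution and a collapse, but apply it to a coarser invariant of a homomorphism. A collapsed gadget is then no longer mapped to one vertex, and the task is to show that its spill is too small.

First, in Section~\ref{s-arity}, we show how to read off a solution from functions that depend on boundedly many coordinates. We use an instance made of local powers, in the manner of Chen~\cite{Chen14,Chen20}. The decoding rests on Bondy's observation~\cite{Bondy} that $r$ distinct tuples are separated by $r-1$ coordinates; lists of local assignments are also decoded by Barto and Kozik~\cite{BK}.

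Next, in Section~\ref{s-loops}, we prove our main result: \SC\ is \NP-complete for \emph{every} graph $H$ that is not loop-connected (Theorem~\ref{t-loops}). Here the invariant records the connected set of loops into which each looped vertex is sent.

Lastly, in Section~\ref{s-cycles}, we classify all reflexive and all irreflexive cycles (Corollary~\ref{c-cycles}). In fact we prove hardness for all cycles of length at least $5$, with arbitrary loops, apart from eighteen that we leave open (Theorem~\ref{t-cycles}). Here the invariant is the winding number, which has been applied to polymorphisms of cycles before, for example in~\cite{KOWZ}. The device of giving each variable a binary operation, with all of them sharing a diagonal, is from~\cite{ZhukNR}.

\section{Preliminaries}\label{s-pre}

Graphs are finite and undirected. A vertex is \emph{reflexive} if it has a loop, in which case it is adjacent to itself, and is \emph{irreflexive} otherwise. A graph is (ir)reflexive if all its vertices are. A \emph{cycle} may have loops on any of its vertices. The input graphs produced by our reductions are irreflexive, so our hardness results hold whether or not inputs may have loops. All problems that we consider are clearly in \NP.

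A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that sends adjacent vertices to adjacent vertices. It is an \emph{endomorphism} if $G=H$. A \emph{loop component} of $H$ is a connected component of the subgraph induced by the reflexive vertices. We say that $H$ is \emph{loop-connected} if each connected component of $H$ contains at most one loop component.

For a non-empty finite set $S$, the \emph{power} $P^S$ of a graph $P$ has the maps $S\to V(P)$ as its vertices, with $a$ adjacent to $b$ if $a(s)$ is adjacent to $b(s)$ for all $s\in S$. Powers of relational structures are defined likewise. A \emph{polymorphism} of $P$ is a homomorphism from a power of $P$ to $P$.

\medskip\noindent
{\bf Essential and Sensitive Coordinates.}
Let $c$ be a function on $B^S$, where $B$ is a finite set. A coordinate $s\in S$ is \emph{essential} if $c(a)\ne c(b)$ for some $a,b$ that differ only at $s$. The value $c(a)$ is determined by the restriction of $a$ to the essential coordinates. If $|B|=2$, we write $a^s$ for the result of changing $a$ at $s$, and call $s$ \emph{sensitive at $a$} if $c(a^s)\ne c(a)$. The next lemma is due to Simon~\cite{Simon} for Boolean-valued functions. His proof works for any range, and we repeat it.

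\begin{lemma}\label{l-simon}
Let $|B|=2$. If at most $h$ coordinates are sensitive at each $a\in B^S$, then $c$ has at most $h4^h$ essential coordinates.
\end{lemma}
\begin{proof}
Let $n=|S|$, and view $B^S$ as a hypercube. A non-empty subset that induces minimum degree at least $j$ has at least $2^j$ elements. This follows by induction, on splitting the subset along a coordinate in which two of its elements differ.

For an essential $s$, let $W_s\neq\emptyset$ be the set of all $a$ at which $s$ is sensitive. If $a\in W_s$, and $t$ is sensitive neither at $a$ nor at $a^s$, then $a^t\in W_s$. Hence $|W_s|\ge 2^{n-2h}$. As $\sum_s|W_s|\le h2^n$, the lemma follows.
\end{proof}

\section{Decoding from Boundedly Many Coordinates}\label{s-arity}

Fix an integer $D\ge1$ and let $\varphi$ be an instance of \textsc{3-Sat}. Call a set $I$ of variables \emph{small} if $|I|\le D+2$. For a small $I$, let $S(I)$ be the set of truth assignments to $I$ that satisfy all clauses whose variables lie in $I$. We assume that each $S(I)$ is non-empty. Otherwise $\varphi$ is unsatisfiable, and our reductions output a fixed no-instance. For small sets $I\subseteq J$ and a map $a$ on $S(I)$, define the map $a^{\uparrow J}$ on $S(J)$ by $a^{\uparrow J}(\alpha)=a(\alpha|_I)$.

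For a fixed graph or structure $P$, build $\Phi(P)$ from the disjoint union of the powers $P^{S(I)}$, over all small $I$, by identifying $a$ with $a^{\uparrow J}$ whenever $I\subseteq J$ and $a\in P^{S(I)}$. This takes polynomial time, as there are polynomially many small sets and each power has bounded size. The set $S(\emptyset)$ is a singleton, so we regard $P^{S(\emptyset)}$ as $P$ itself.

\begin{lemma}\label{l-eval}
If $\varphi$ is satisfiable, then there is a homomorphism from $\Phi(P)$ to $P$ that is the identity on $P^{S(\emptyset)}$.
\end{lemma}
\begin{proof}
Take a satisfying assignment $\alpha$ and send each $a\in P^{S(I)}$ to $a(\alpha|_I)$. This is a homomorphism on each power and it respects the identifications.
\end{proof}

A family of functions $c_I$ on $B^{S(I)}$, one for each small $I$, is \emph{coherent} if $c_J(a^{\uparrow J})=c_I(a)$ whenever $I\subseteq J$. The point of the following lemma is that a single non-constant function, anywhere in the family, is enough.

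\begin{lemma}\label{l-decode}
Let $(c_I)$ be a coherent family in which every function has at most $D$ essential coordinates. Then either $\varphi$ is satisfiable, or all the $c_I$ are constant with the same value.
\end{lemma}
\begin{proof}
If all the $c_I$ are constant, then coherence gives them the value of $c_\emptyset$. So assume that some $c_I$ is not constant. Let $\Ess(I)\subseteq S(I)$ be the set of essential coordinates of $c_I$. For small sets $I\subseteq J$ we have:
\begin{equation}\label{e-lift}
\text{every member of $\Ess(I)$ has an extension in $\Ess(J)$.}
\end{equation}
Indeed, if $\beta\in S(I)$ has no such extension, then changing $a$ at $\beta$ changes $a^{\uparrow J}$ only at inessential coordinates, and so does not change $c_I(a)$.

Choose $I$ so that $r=|\Ess(I)|$ is as large as possible. Then $1\le r\le D$. There is a set $I_0\subseteq I$ of at most $r-1$ variables on which the members of $\Ess(I)$ have distinct restrictions: starting from $\emptyset$, keep adding a variable that increases the number of distinct restrictions.

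We claim that each of these restrictions lies in $\Ess(I_0)$. Let $\alpha\in\Ess(I)$, and let $a,a'$ differ only at $\alpha$ and satisfy $c_I(a)\ne c_I(a')$. Choose $b\in B^{S(I_0)}$ with $b(\beta|_{I_0})=a(\beta)$ for all $\beta\in\Ess(I)$. Let $b'$ be obtained by changing the value of $b$ at $\alpha|_{I_0}$ to $a'(\alpha)$. Then $b^{\uparrow I}$ and $b'^{\uparrow I}$ agree with $a$ and $a'$, respectively, on $\Ess(I)$. So $c_{I_0}(b)=c_I(a)\ne c_I(a')=c_{I_0}(b')$, which proves the claim. Thus $|\Ess(I_0)|=r$.

Fix $\alpha_0\in\Ess(I_0)$, and let $J\supseteq I_0$ be small. Each of the $r$ members of $\Ess(I_0)$ has an extension in $\Ess(J)$, and $|\Ess(J)|\le r$. Hence $\alpha_0$ has exactly one extension $\alpha_J\in\Ess(J)$. By this uniqueness and~\eqref{e-lift}, $\alpha_{J'}$ extends $\alpha_J$ whenever $I_0\subseteq J\subseteq J'$ and $J'$ is small. Give each variable $x$ the value $\alpha_{I_0\cup\{x\}}(x)$. If $X$ is the set of variables of a clause, then $I_0\cup X$ is small, and our assignment agrees on $X$ with $\alpha_{I_0\cup X}\in S(I_0\cup X)$. So every clause is satisfied.
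\end{proof}

Chen~\cite{Chen14} proved that \SC\ is \NP-complete if $H$ has more than one element and every polymorphism of $H$ has at most one essential coordinate. This is the criterion applied to endo-trivial digraphs in~\cite{LMP}. We note in passing that any bound will do.

\begin{theorem}
Let $H$ be a finite relational structure with more than one element. If, for some $D$, every polymorphism of $H$ has at most $D$ essential coordinates, then \SC\ is \NP-complete.
\end{theorem}
\begin{proof}
Map $\varphi$ to $\Phi(H)$. If $\varphi$ is satisfiable, apply Lemma~\ref{l-eval}. Conversely, a surjective homomorphism $\Phi(H)\to H$ induces a coherent family of polymorphisms, which are not all constant with the same value. Apply Lemma~\ref{l-decode}.
\end{proof}

\section{Hardness for Graphs that are not Loop-Connected}\label{s-loops}

In this section $H$ is a graph on $h$ vertices that is not loop-connected. Its polymorphisms can have any number of essential coordinates. We will show that their effect on loop components has only boundedly many.

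\subsection{The Gadget and its Homomorphisms}

Let $\ell$ be the least distance between two distinct loop components of $H$. Then $2\le\ell<\infty$. Let $P$ be the subgraph induced by a path $p_0p_1\cdots p_\ell$ that joins two distinct loop components. Call a vertex of $P^S$ a \emph{corner} if all its coordinates are in $\{p_0,p_\ell\}$. Corners are reflexive. Moreover:
\begin{equation}\label{e-corner}
\text{every vertex of $P^S$ is within distance $\ell-1$ of a corner.}
\end{equation}
To see this, let the coordinates equal to $p_\ell$ stay where they are, and let all the others walk to $p_0$ and wait there.

\begin{lemma}\label{l-junta}
Let $f:P^S\to H$ be a homomorphism. For a corner $a$, let $c(a)$ be the loop component containing $f(a)$. Then $c$ has at most $h4^h$ essential coordinates.
\end{lemma}
\begin{proof}
Fix a corner $a$. For $s\in S$, moving coordinate $s$ along $P$ while all other coordinates wait gives a path of length $\ell$ from $a$ to $a^s$. Let $u_s$ be the vertex that follows $a$ on this path.

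Suppose that $s$ is sensitive at $a$. Then $f(u_s)$ is irreflexive. Otherwise it would belong to $c(a)$, and it is within distance $\ell-1$ of the different loop component $c(a^s)$.

For $s\neq t$, the vertices $u_s$ and $u_t$ are adjacent in $P^S$. Hence the vertices $f(u_s)$, for $s$ sensitive at $a$, are irreflexive and pairwise adjacent. So they are distinct, and there are at most $h$ of them. Now apply Lemma~\ref{l-simon}.
\end{proof}

\subsection{The Reduction}

Put $D=h4^h$ and let $\varphi$ be as in Section~\ref{s-arity}. Build $G_0$ from $\Phi(P)$ and a copy of $H$ by identifying $P^{S(\emptyset)}$ with the subgraph $P$ of $H$. The vertices of $H$ outside $P$ take part in no identification.

To remove the loops we use large cliques, as in~\cite{GJMPS}. Obtain $G$ from $G_0$ by replacing each reflexive vertex with $h+1$ pairwise adjacent irreflexive \emph{copies}. An irreflexive vertex is its own only copy. Copies of distinct vertices are adjacent exactly when those vertices are adjacent in $G_0$.

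Every homomorphism $g:G\to H$ yields a homomorphism $f:G_0\to H$, as follows. If $u$ is irreflexive, put $f(u)=g(u)$. If $u$ is reflexive, then two of its copies have the same image, which must be reflexive, and we let $f(u)$ be such an image. In the latter case $g$ sends every copy of $u$ to a vertex adjacent to $f(u)$.

The map $f$ induces an endomorphism $e$ of $H$ and homomorphisms $f_I:P^{S(I)}\to H$. We say that $g$ \emph{collapses the gadgets} if one loop component of $H$ contains $f_I(a)$ for every small $I$ and every corner $a$.

\begin{lemma}\label{l-spill}
If $g$ collapses the gadgets, then $g$ is not surjective.
\end{lemma}
\begin{proof}
Let $L_0$ be the loop component that contains the images of all corners. The endomorphism $e$ maps each loop component into a loop component, and it maps those of $p_0$ and $p_\ell$ both into $L_0$. Hence some loop component $L^*$ contains no image under $e$ of a reflexive vertex.

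Let $M$ be the union of the loop components that do contain such an image. Let $N$ be the set of vertices within distance $\ell-1$ of $M$. This set will contain the spill of all the gadgets. We have $L_0\subseteq M$ and $e(M)\subseteq M$, so $e(N)\subseteq N$. By the choice of $\ell$, every reflexive vertex of $N$ lies in $M$. In particular, $L^*\cap N=\emptyset$.

Call a vertex of $G_0$ \emph{exceptional} if it is an irreflexive vertex of $H$ lying outside both $P$ and $N$. Let $u$ be a vertex of $G_0$ that is not exceptional. We claim that $f(u)\in N$. If $u$ comes from $\Phi(P)$, this follows from~\eqref{e-corner}. Otherwise $u$ is a vertex of $H$ that is reflexive or lies in $N$, and then $f(u)=e(u)\in N$.

It follows that $g$ sends every copy of $u$ into $N$. This is immediate if $u$ is irreflexive. If $u$ is reflexive, then $f(u)$ is a reflexive vertex of $N$ and so lies in $M$. All its neighbours are then in $N$, because $\ell\ge2$.

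So only exceptional vertices can cover $V(H)\setminus N$, and each of them has one copy. They form a subset of $V(H)\setminus N$ that avoids $L^*$. Hence there are too few of them.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-loops}
If $H$ is not loop-connected, then \SC\ is \NP-complete.
\end{theorem}
\begin{proof}
We show that $\varphi$ is satisfiable if and only if $G$ has a surjective homomorphism to $H$.

(Forwards.) The homomorphism of Lemma~\ref{l-eval} and the identity on $H$ combine to a surjective homomorphism $G_0\to H$. Send each copy of a vertex to the image of that vertex.

(Backwards.) Let $g:G\to H$ be a surjective homomorphism. For a corner $a$ of $P^{S(I)}$, let $c_I(a)$ be the loop component containing $f_I(a)$. The family $(c_I)$ is coherent, by the identifications in $\Phi(P)$. Each $c_I$ has at most $D$ essential coordinates, by Lemma~\ref{l-junta}. The $c_I$ are not all constant with the same value, by Lemma~\ref{l-spill}. So $\varphi$ is satisfiable, by Lemma~\ref{l-decode}.
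\end{proof}

A \emph{pseudoforest} is a graph with at most one cycle, not counting loops, in each component. Feder et al.~\cite{FHJKN} proved that \textsc{$H$-Retraction} is in \Ptime\ for every loop-connected pseudoforest that has no cycle of length at least $5$, no reflexive $4$-cycle and no irreflexive $3$-cycle. This gives the following extension of the dichotomy for forests~\cite{GPS}.

\begin{corollary}
Let $H$ be a pseudoforest with no cycle of length at least $5$, no reflexive $4$-cycle and no irreflexive $3$-cycle. Then \SC\ is in \Ptime\ if $H$ is loop-connected, and is \NP-complete otherwise.
\end{corollary}

\section{A Dichotomy for Reflexive and Irreflexive Cycles}\label{s-cycles}

In this section $H$ is a cycle with vertex set $\Z_k$, where $k\ge5$, and $H^\circ$ is obtained from $H$ by adding all loops. We treat three cases. In each we choose an auxiliary cycle $C$ on $\Z_K$ and a surjective homomorphism $\rho:C\to H$.
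\begin{itemize}
\item[(A)] $k$ is even. Let $C$ be irreflexive with $K=k$, and let $\rho$ be the identity.
\item[(B)] $k\ge11$ is odd and $H$ has a loop. Let $C$ be irreflexive with $K=k+1$. Let $\rho$ wrap $C$ once around $H$, sending $0$ and $1$ to the same reflexive vertex.
\item[(C)] $k$ is odd and $H$ is reflexive. Let $C=H$, and let $\rho$ be the identity.
\end{itemize}

\subsection{Two Lemmas on Winding Numbers}

Let $f$ be a homomorphism from some graph to $H^\circ$. When an edge is traversed, $f$ changes by $-1$, $0$ or $1$ modulo $k$, and we call this integer the \emph{step}. The steps along a closed walk add up to $kw$ for an integer $w$, the \emph{winding number} of the walk. Since $k\ge5$:
\begin{equation}\label{e-short}
\text{every closed walk of length at most $4$ has winding number $0$.}
\end{equation}
A \emph{potential} for $f$ is an integer function $F$ on the vertices such that $F(v)-F(u)$ is the step from $u$ to $v$, for every edge $uv$. On a connected graph a potential exists if and only if all winding numbers are $0$, and it is unique up to an additive constant. Having a potential is the form that collapse takes in this section.

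\begin{lemma}\label{l-flat}
If $G$ has diameter at most $k-2$ and $f:G\to H^\circ$ has a potential, then $f$ is not surjective.
\end{lemma}
\begin{proof}
The potential takes at most $k-1$ values, and it determines $f$.
\end{proof}

Let $T_n$ be the component of $C^n$ that contains the constant tuples. In Case~(C) this is all of $C^n$. In Cases~(A) and~(B) it consists of the tuples whose entries all have the same parity, which we call the \emph{parity} of the tuple.

\begin{lemma}\label{l-torus}
For every homomorphism $f:T_n\to H^\circ$ there are integers $p_1,\ldots,p_n$ with $\sum_i|p_i|\le1$ and the following property. A closed walk whose $i$th coordinate winds $w_i$ times around $C$, for each $i$, has winding number $\sum_ip_iw_i$.
\end{lemma}
\begin{proof}
Define $\widetilde T$ like $T_n$, with $C$ replaced by the infinite path on $\Z$, reflexive or irreflexive as $C$ is. Reduction modulo $K$ followed by $f$ is a homomorphism $\widetilde T\to H^\circ$. We claim that it has a potential.

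Take a closed walk in $\widetilde T$. If $C$ is irreflexive and some coordinate takes at least three values on the walk, lower it by $2$ at one vertex where it is largest. If $C$ is reflexive and some coordinate takes at least two values, lower it by $1$ at one vertex where it is largest. The result is again a closed walk, and it has the same winding number by~\eqref{e-short}. The minimum of each coordinate is unchanged, so the process stops. It stops at a walk that is constant or goes back and forth on one edge. This proves the claim.

Let $F$ be the potential, and let $\mathbf e_i$ be the $i$th unit vector. Translation by $K\mathbf e_i$ preserves all steps. So $F(x+K\mathbf e_i)-F(x)$ does not depend on $x$, and it equals $kp_i$ for an integer $p_i$. Lifting closed walks from $T_n$ to $\widetilde T$ gives the stated formula. For every $\varepsilon\in\{-1,1\}^n$ there is a walk of length $K$ from $x$ to $x+K\varepsilon$. Hence $k\sum_i\varepsilon_ip_i\le K<2k$, which gives $\sum_i|p_i|\le1$.
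\end{proof}

\subsection{The Variable and Clause Gadgets}

We reduce from \textsc{Positive 1-in-3-Sat}, which is \NP-complete~\cite{Schaefer}. An instance $\psi$ is a set of triples of distinct variables, called clauses. A \emph{solution} is an assignment that makes exactly one variable of each clause true. We build a graph $G$ in three stages.

\emph{Variables.} Start with a copy of $C$, the \emph{base}. For each variable $x$, add a copy $T_x$ of $T_2$, with vertices written $x(a,b)$. Identify $x(a,a)$ with the base vertex $a$.

\emph{Clauses.} Let $(x,y,z)$ be a clause. If $K\ge7$, add a copy of $T_3$, and identify its vertices $(a,b,b)$, $(b,a,b)$ and $(b,b,a)$ with $x(a,b)$, $y(a,b)$ and $z(a,b)$, respectively. If $K\le6$, we use just one further vertex of this copy, namely the \emph{clause vertex} $u=(0,2,-2)$. We join it to
\[
z(3,1),\quad z(-1,1),\quad y(1,-1),\quad y(3,-1),\quad x(-1,3),\quad x(1,3),
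\]
and, if $K=5$, also to $z(2,1)$. All of these are edges of $T_3$.

\emph{Shortcuts.} In Case~(B), identify the base vertices $0$ and $1$. In Case~(C), for each $c\in\Z_K$, make the vertices with all entries in $\{c,c+1\}$ pairwise adjacent. Finally, delete all loops.

Every homomorphism from $G$ to $H$ is also a homomorphism to $H^\circ$, and remains one when the deleted loops are restored. So Lemma~\ref{l-torus} applies to the copies of $T_2$ and $T_3$.

\begin{lemma}\label{l-wind}
Let $f:G\to H^\circ$ be a homomorphism. Then $\psi$ has a solution or $f$ has a potential.
\end{lemma}
\begin{proof}
Let $w$ be the winding number of the base. Lemma~\ref{l-torus} gives integers $p_x,q_x$ for $T_x$ with $p_x+q_x=w$ and $|p_x|+|q_x|\le1$. Thus $p_x,q_x\in\{0,w\}$. We claim that every clause $(x,y,z)$ satisfies
\begin{equation}\label{e-sum}
p_x+p_y+p_z=w.
\end{equation}

Suppose that $K\ge7$. A closed walk in $T_x$ whose coordinates wind $(1,0)$ times is a closed walk in the clause's copy of $T_3$ whose coordinates wind $(1,0,0)$ times, and similarly for $y$ and $z$. So the integers that Lemma~\ref{l-torus} gives for this copy are $p_x,p_y,p_z$. The base is its diagonal, and~\eqref{e-sum} follows.

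Suppose that $K\le6$. Consider the closed walk $\Gamma$ made of the three segments
\[
\begin{array}{ccccc}
2,& z(3,1),& z(-2,0),& z(-1,1),& 0,\\
0,& y(1,-1),& y(2,0),& y(3,-1),& -2,\\
-2,& x(-1,3),& x(0,2),& x(1,3),& 2.
\end{array}
\]
Every second vertex of $\Gamma$ is adjacent to $u$, so $\Gamma$ has winding number $0$ by~\eqref{e-short}. Close up the three segments by the base walks $(0,1,2)$, $(-2,-1,0)$ and $(2,3,-2)$, respectively. This gives closed walks in $T_z$, $T_y$ and $T_x$, and in each of them the coordinates wind $(1,0)$ times. The three base walks together go once around the base. Hence~\eqref{e-sum} holds again.

If $w\neq0$, make $x$ true exactly when $p_x=w$. By~\eqref{e-sum} this is a solution.

If $w=0$, then all $p_x$ and $q_x$ are $0$. So $f$ has a potential on each $T_x$ and on each copy of $T_3$. Normalise these potentials to vanish at the base vertex $0$. By uniqueness they agree on the base and on each $T_x$, so they define one function $F$. It remains to deal with clause vertices and shortcuts.

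Consecutive neighbours of a clause vertex $u$ on $\Gamma$ have a common neighbour on $\Gamma$. When $K=5$, the vertices $z(2,1)$ and $z(3,1)$ have the common neighbour $2$. By~\eqref{e-short}, all neighbours of $u$ therefore prescribe the same value $F(u)$. In Case~(B), the step from $0$ to $1$ is $0$, so $F(0)=F(1)$. In Case~(C), both ends of an added edge are adjacent or equal to the base vertex $c$, so $F$ respects that edge by~\eqref{e-short}.
\end{proof}

The next lemma bounds the spill. It is the reason for using only tuples with at most three entries.

\begin{lemma}\label{l-diam}
The graph $G$ has diameter at most $k-2$.
\end{lemma}
\begin{proof}
Write $d$ for distance in $G$. Let $v$ be a vertex of some $T_x$, or of a copy of $T_3$ when $K\ge7$, and let $c$ be a base vertex. Then $d(v,c)$ is at most the largest distance in $C$ from an entry of $v$ to $c$. Indeed, move all entries towards $c$. An entry that arrives early waits if $C$ is reflexive. Otherwise it oscillates, which works because the entries have the same parity. Now let $v$ and $v'$ be any two vertices.

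\smallskip\noindent
{\bf Case (A) or (B), with $K=2m\ge8$.}
If $t\in\Z_K$ is not an entry of $v$, then $d(v,t+m)\le m-1$. If $t$ also has the parity of $v$, then $d(v,t+m)\le m-2$.

Suppose that $v$ and $v'$ have different parities. As $m\geq4$, some $t$ of the parity of $v$ is not an entry of $v$, and it is not an entry of $v'$ either. So $d(v,v')\le 2m-3\le k-2$.

Suppose that they have the same parity. In Case~(A), any $t$ of the other parity gives $d(v,v')\le2m-2=k-2$. In Case~(B), let $\{t,t'\}=\{m,m+1\}$, where $t$ has the parity of $v$. The base vertices $t+m$ and $t'+m$ have been identified. So if $t$ is missing from one of $v,v'$, then $d(v,v')\le(m-2)+(m-1)=k-2$. Otherwise $v$ and $v'$ have at most five different entries between them. As $m\ge6$, they both miss some element of their own parity, and $d(v,v')\le2m-4$.

\smallskip\noindent
{\bf Case (C), with $k\ge7$.}
Some $t$ is an entry of neither $v$ nor $v'$. Let $\{c,c+1\}$ be the middle edge of the path $C-t$. Each of $v,v'$ is within distance $(k-3)/2$ of a vertex with all entries in $\{c,c+1\}$, and those vertices are pairwise adjacent. So $d(v,v')\le k-2$.

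\smallskip\noindent
{\bf Case (A), with $k=6$.}
An odd vertex has at most two different entries, so it is adjacent to an even base vertex. Every even vertex is within distance $2$ of each of $0$, $2$ and $-2$. For a clause vertex, use its neighbours $z(-1,1)$, $z(3,1)$ and $y(3,-1)$. So $d(v,v')\le4$.

\smallskip\noindent
{\bf Case (C), with $k=5$.}
Every vertex is within distance $2$ of every base vertex. For a clause vertex, use $z(-1,1)$ to reach $0$, use $z(2,1)$ to reach $1$ and $2$, and use $y(3,-1)$ to reach $3$ and $4$. Every vertex other than a clause vertex is within distance $1$ of some base vertex. So $d(v,v')\le3$ unless both are clause vertices. In that case each has a neighbour with entries in $\{1,2\}$, and these neighbours are equal or adjacent.
\end{proof}

\subsection{Completing the Classification}

\begin{theorem}\label{t-cycles}
Let $H$ be a cycle of length $k\ge5$. Then \SC\ is \NP-complete, except possibly when $k\in\{5,7,9\}$ and the reflexive vertices of $H$ induce a non-empty path.
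\end{theorem}
\begin{proof}
If $H$ is not loop-connected, apply Theorem~\ref{t-loops}. If $H$ is irreflexive and $k$ is odd, then \textsc{$H$-Colouring} is \NP-complete~\cite{HN}, and it reduces to our problem by adding a disjoint copy of $H$ to the input. Every other cycle covered by the statement falls under (A), (B) or (C). We show that $\psi$ has a solution if and only if $G$ has a surjective homomorphism to $H$.

(Forwards.) Send $x(a,b)$ to $\rho(a)$ if $x$ is true, and to $\rho(b)$ if $x$ is false. Send each triple belonging to a clause to the image under $\rho$ of its entry in the position of the true variable. These maps agree on identified vertices and preserve all edges, including the shortcuts. The base is mapped onto $H$.

(Backwards.) By Lemmas~\ref{l-flat} and~\ref{l-diam}, a surjective homomorphism has no potential. So $\psi$ has a solution, by Lemma~\ref{l-wind}.
\end{proof}

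The problem is in \Ptime\ for the reflexive $3$-cycle and the irreflexive $4$-cycle~\cite{GJMPS}. It is \NP-complete for the irreflexive $3$-cycle, as in the proof above, and for the reflexive $4$-cycle~\cite{MP}. We thus obtain the dichotomy.

\begin{corollary}\label{c-cycles}
Let $H$ be a reflexive or an irreflexive cycle. If $H$ is the reflexive $3$-cycle or the irreflexive $4$-cycle, then \SC\ is in \Ptime. Otherwise it is \NP-complete.
\end{corollary}

In all our reductions for graphs, the homomorphism built from a solution also covers every non-loop edge of $H$. Hence Theorems~\ref{t-loops} and~\ref{t-cycles} hold for \textsc{$H$-Compaction} as well.

\section{Conclusion}

We have shown that a failure of loop-connectedness always makes \SC\ \NP-complete, and we have classified the reflexive and the irreflexive cycles. Three questions remain.

Theorem~\ref{t-cycles} leaves eighteen cycles undecided, all of which have both reflexive and irreflexive vertices. For these our gadgets are too wide for Lemma~\ref{l-flat}. The smallest is the $5$-cycle with a single loop. What is its complexity?

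The next class to consider consists of the loop-connected pseudoforests that contain a long cycle. A collapsed gadget can then cover a tree attached to the cycle, which frees that tree to cover part of the cycle, so a bound on the diameter no longer suffices. Is the problem \NP-complete whenever the cycle is long enough?

Lastly, Lemma~\ref{l-decode} makes no reference to graphs, whereas Lemma~\ref{l-junta} uses the symmetry of the edge relation. It would be interesting to know which digraphs admit an analogue of Theorem~\ref{t-loops}.

\end{document}
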